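\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\ep{\epsilon}
\def\ka{\kappa}\def\la{\lambda}\def\om{\omega}\def\ps{\psi}
\def\Ph{\Phi}\def\Ps{\Psi}\def\Th{\Theta}\def\De{\Delta}
\def\R{\mathbb{R}}\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}\def\cQ{\mathcal{Q}}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
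\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[On groups of subcritical Sobolev flows]
{On groups of subcritical Sobolev flows\\ and their completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study flows of time-dependent $H^s$-vector fields on $\R^d$ below the Lipschitz threshold $s=d/2+1$.
For $d\ne4$ we prove that every compactly supported homeomorphism is the time-one map of a uniquely integrable field in $L^1([0,1],H^s)$. So the Trouv\'e group, which consists of $H^s$-diffeomorphisms above the threshold, has no regularity at all below it. The same holds for H\"older fields, and for fields with a given concave modulus of continuity precisely if Osgood's condition fails.
On the other hand, for $1<s<d/2+1$, a smooth flow of length $T$ coincides with a $C^1$-diffeomorphism of class $H^s$ outside a set of Riesz capacity $O(T^2)$.
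For $(d+1)/2<s<d/2+1$ we prove a converse and determine the metric completion of the diffeomorphism group for the right-invariant $H^s$-metric. Its elements are represented by the continuous maps whose inverse is such a diffeomorphism outside sets of arbitrarily small capacity. The representation is faithful if and only if $\Diff_c(\R^d)$ is connected, as it is for $d\le3$. In that case we also obtain an explicit formula, up to constants, for small geodesic distances.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Banach space of vector fields on $\R^d$, let $I=[0,1]$, and let $u\in L^1(I,E)\cap L^1(I,C_0)$. Suppose that exactly one integral curve of $u$ passes through each point of $I\times\R^d$. Then the solutions of
\begin{equation}\label{eq:flow}
 \Ph_t(x)=x+\int_0^t u(\tau,\Ph_\tau(x))\,d\tau
\end{equation}
are homeomorphisms, and the maps $\Ph_1$ form the \emph{Trouv\'e group} $\cG_E$. In the classical setting \cite{Trouve,Younes} the space $E$ embeds in $C^1_0$ and uniqueness is automatic. The norm of $E$ also defines a right-invariant \emph{geodesic distance} on the identity component $\Diff_c(\R^d)_0$ of the group of compactly supported smooth diffeomorphisms: $\dist(\Id,\Ph)$ is the infimum of $\|u\|_{L^1(I,E)}$ over the smooth compactly supported fields with time-one map $\Ph$.

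Two basic problems are to identify $\cG_E$ and to identify the metric completion of $\Diff_c(\R^d)_0$. For $E=H^s$ with $s>d/2+1$, Bruveris and Vialard \cite{BV} showed that both are the identity component of the group of $H^s$-diffeomorphisms. Nenning and Rainer \cite{NR} proved the analogous statement on $\cG_E$ for the H\"older spaces $C^{n,\be}_0$, $n\ge1$, and raised the question of the regularity of the elements of $\cG_E$ in general. Here we treat both problems for spaces which do not consist of Lipschitz fields. The two answers turn out to be very different from each other.

In the first part we prove that, for $d\ne4$ and $s\ge0$,
\begin{equation}\label{eq:intro1}
 \Homeo_c(\R^d)\subseteq\cG_{H^s}\quad\Longleftrightarrow\quad s<d/2+1 .
\end{equation}
For instance, every compactly supported homeomorphism of $\R^3$, however wild, is produced by a uniquely integrable $H^2$-field. The inclusion holds for all spaces satisfying a simple scaling condition (Theorem \ref{thm:all}). Among them are $W^{s,p}$ for $s<1+d/p$, and the H\"older spaces $C^{0,\be}_0$, $\be<1$, which are the case $n=0$ left out in \cite{NR}. For a concave modulus of continuity $\om$ we get
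\begin{equation}\label{eq:intro2}
 \Homeo_c(\R^d)\subseteq\cG_{C^{0,\om}_0}\quad\Longleftrightarrow\quad\int_0^1\frac{dt}{\om(t)}<\infty .
\end{equation}

The second part shows that a short flow can nevertheless be irregular only on a small set. Let $1<s<d/2+1$ and let $\capa$ be the Riesz capacity with kernel $|x|^{2s-2-d}$. We prove that a smooth flow of $H^s$-length $T$ agrees with $\Id+\ps$ outside a set of capacity at most $CT^2$, where $\|\ps\|_{H^s}\le CT$ and $\ps$ is small in $C^1$ (Theorem \ref{thm:partial}). No bound on the divergence is assumed.

The third part contains the converse, in the range $(d+1)/2<s<d/2+1$. Suppose first that $\Diff_c(\R^d)$ is connected, which is true for $d=1,2,3,5$. Then
\begin{equation}\label{eq:intro3}
 \dist(\Id,\Ph)\asymp\inf_{\ps\in H^s}\Big(\|\ps\|_{H^s}+\capa\{\Ph\ne\Id+\ps\}^{1/2}\Big)
\end{equation}
as soon as one of the two sides is small (Theorem \ref{thm:distance}). Thus the behavior of $\Ph$ on the exceptional set has no influence on the distance. The metric completion is the monoid $\cM^s(\R^d)$ of continuous maps whose inverse agrees, outside open sets of arbitrarily small capacity, with $C^1$-diffeomorphisms of class $H^s$. Its invertible elements form a Polish group. In the other dimensions the completion still maps onto $\cM^s(\R^d)$, but not injectively (Theorem \ref{thm:completion}). For $d=6$, for example, the exotic $7$-spheres give nontrivial points of the completion which act on $\R^6$ as the identity.

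The bound $s>(d+1)/2$ is sharp for \eqref{eq:intro3} when $d \ge 2$; see Remark \ref{rem:sharp}. We do not determine the completion for $s\le(d+1)/2$ or $s=d/2+1$, and we leave \eqref{eq:intro1} open for $d=4$.

Earlier work on Sobolev metrics below the threshold has mostly concerned the vanishing of the geodesic distance \cite{MM,JM} and the diameter \cite{BM}. For the completion of the $H^1$-metric on an interval see \cite{DNTV}. We make essential use of the observation of Bauer and Maor \cite{BM} that a ball can be contracted at finite cost, after which any diffeomorphism of it is cheap. Our second part is modelled on the Lusin--Lipschitz estimate of Crippa and De Lellis \cite{CDL} for $W^{1,p}$-flows with bounded compression. The first part shows that no such estimate survives without the compression bound, even if all trajectories are unique. Sharpness of Osgood's condition is usually studied through non-uniqueness, recently in \cite{CK}, whereas the fields in \eqref{eq:intro2} are uniquely integrable. The main new tool in the third part is Proposition \ref{prop:shrink}, which contracts a set along a monotone vector field built from its equilibrium measure. Fields of this form also drive the aggregation equation; cf.\ \cite{BCL}.

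Section \ref{sec:prep} collects definitions and tools; some routine proofs are postponed to Appendix \ref{appendix}. The three parts occupy Sections \ref{sec:all}, \ref{sec:partial} and \ref{sec:completion}.

\section{Definitions and preliminary results}\label{sec:prep}

For open $U\subseteq\R^d$, let $\Homeo_c(U)$ and $\Diff_c(U)$ be the groups of homeomorphisms and of $C^\infty$-diffeomorphisms of $\R^d$ with compact support in $U$. Let $\Diff_c(U)_0$ be the group of time-one maps of fields in $C_c^\infty(I\times U,\R^d)$, and put $G:=\Diff_c(\R^d)_0$. Composition is often written as a product. For a map or a vector field $f$ we set
\[
 f^\la(x):=\la f(x/\la).
\]
If $g\in\Diff_c(\R^d)$, then $\la\mapsto g^\la$ is an isotopy, so $(g^\la)^{-1}g\in G$. For a ball or cube $B$, we write $tB$ for the concentric one which is $t$ times as large.

\subsection{Subcritical spaces}

We call $u\in L^1(I,C_0(\R^d,\R^d))$ \emph{uniquely integrable} if for each $(t_0,x_0)$ the equation $\ga(t)=x_0+\int_{t_0}^tu(\tau,\ga(\tau))\,d\tau$ has only one solution on $I$. Solutions always exist, by Carath\'eodory's theorem. The Trouv\'e group $\cG_E$ consists of the time-one maps of those uniquely integrable fields which belong to $L^1(I,E)$.

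\begin{definition}
Let $E$ be a Banach space of vector fields with a translation invariant norm, in which $C_c^\infty(\R^d,\R^d)$ is continuously included. We say that $E$ is \emph{subcritical} if
\begin{equation}\label{eq:subcritical}
 \int_0^1\|v^\la\|_{L^1(I,E)}\,\frac{d\la}{\la}<\infty\quad\text{for all }v\in C_c^\infty(I\times\R^d,\R^d),
\end{equation}
where the rescaling acts on the space variable.
\end{definition}

\begin{example}\label{ex:subcritical}
Write $\|f\|_s^2:=\int(1+|\xi|^2)^s|\hat f|^2\,d\xi$ for the norm of $H^s$, $s\ge0$. Then
\begin{equation}\label{eq:scaling}
 \|f^\la\|_s\le\la^{d/2+1-s}\|f\|_s,\quad 0<\la\le1,
\end{equation}
so $H^s$ is subcritical for $s<d/2+1$. Likewise $W^{s,p}$ is subcritical for $0\le s<1+d/p$. If $\om$ is a concave modulus of continuity, then $\|v^\la(t)\|_{C^{0,\om}}\le C_v\la/\om(\la)$. Hence $C^{0,\om}_0$ is subcritical if $\int_0^1dt/\om(t)<\infty$.
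\end{example}

\subsection{Smoothing and fragmentation}

\begin{proposition}[{\cite{Moise,Munkres}, \cite[Lemma 2]{Mueller}}]\label{prop:smoothing}
Let $d\ne4$ and let $B$ be an open ball. Every element of $\Homeo_c(B)$ is a uniform limit of elements of $\Diff_c(B)_0$.
\end{proposition}

The cited results give approximations $g\in\Diff_c(B)$. For $d\ge5$ they go back to Munkres, Connell and Bing, and the isotopy assumed in \cite{Mueller} is provided by Alexander's trick. To land in $\Diff_c(B)_0$, center $B$ at $0$ and replace $g$ by $(g^\la)^{-1}g$ with $\la$ small.

The next statement is a well-known consequence of the deformation theorem of Edwards and Kirby \cite{EK}; see Appendix \ref{appendix}.

\begin{proposition}\label{prop:frag}
Let $U_1,\dots,U_N$ be bounded open sets covering a compact set $K\subseteq\R^d$. Every homeomorphism $\Th$ supported in $K$ with $\|\Th-\Id\|_\infty$ sufficiently small is a product $\Th_N\cdots\Th_1$ with $\Th_i\in\Homeo_c(U_i)$.
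\end{proposition}

The group $\Diff_c(\R^d)/G$ is trivial for $d\le3$ \cite{Smale,Cerf68}. For $d\ge5$ it is the group of homotopy $(d+1)$-spheres \cite{Cerf70}, which is trivial for $d=5$ and has order $28$ for $d=6$ \cite{KM}.

\subsection{Dyadic decomposition}\label{ssec:dyadic}

From now on, except in Section \ref{sec:all}, we assume
\[
 1<s<d/2+1,\qquad\ka:=d+2-2s\in(0,d).
\]
The condition $s>(d+1)/2$ means $\ka<1$. Constants $c,C>0$ depend only on $d$ and $s$.

Let $\cQ_j$, $j\ge0$, be the set of closed dyadic cubes $Q$ of side $\ell_Q=2^{-j}$. We denote the center of $Q$ by $x_Q$, and we take $2Q$ closed and $3Q$ open. For a family $b=(b_Q)$ indexed by $\bigcup_j\cQ_j$ put
\[
 \|b\|^2:=\sum_Q b_Q^2\,\ell_Q^\ka .
\]
A \emph{cutoff} for a subfamily of $\cQ_j$ is a smooth function $\chi$ which equals $1$ on its cubes, is supported in the union of their doubles, and satisfies $|d^m\chi|\le C_m2^{jm}$.

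Fix an integer $k>s$. For smooth $f$ set
\[
 \<f\>_j(x):=\max_{0\le m\le k}2^{j(1-m)}|d^mf(x)|,
\]
and define $\<f\>_j^+$ in the same way with $k+1$ in place of $k$. Choose $\rho\in C_c^\infty(B(0,1/2))$ such that convolution with $\rho$ fixes the polynomials of degree $<k$. Put $S_jf:=2^{jd}\rho(2^j\cdot)*f$ for $j\ge0$, $S_{-1}:=0$, and $\De_j:=S_j-S_{j-1}$. Let
\[
 a_Q(f):=\ell_Q^{-1-d/2}\inf_q\|f-q\|_{L^2(3Q)},
\]
where $q$ runs through the polynomials of degree $<k$ if $\ell_Q<1$, and $q=0$ if $\ell_Q=1$. We will use the standard estimates
\begin{gather}
 \Big\|\sum_jf_j\Big\|_s^2\le C\sum_j2^{j(d-\ka)}\|\<f_j\>_j\|_{L^2}^2,\label{eq:synth}\\
 \|a(f)\|\le C\|f\|_s,\qquad\<\De_jf\>_j^+\le Ca_Q(f)\ \text{ on }Q\in\cQ_j;\label{eq:anal}
\end{gather}
see Appendix \ref{appendix}.

\subsection{Capacity}

Cf.\ \cite[Chapters I and II]{Landkof}. A positive measure $\mu$ has potential $U^\mu(x):=\int|x-y|^{-\ka}d\mu(y)$ and energy
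\[
 \cE(\mu):=\int U^\mu\,d\mu=c\int|\xi|^{\ka-d}|\hat\mu|^2\,d\xi.
\]
For $A$ open or compact, $\capa A$ is the supremum of $1/\cE(\nu)$ over the probability measures $\nu$ with compact support in $A$. Capacity is countably subadditive and outer regular. An $L$-Lipschitz homeomorphism increases it at most by the factor $L^\ka$, and a ball of radius $r$ has capacity $cr^\ka$. An open set $Z$ of finite capacity has an \emph{equilibrium measure} $\mu$ on $\overline Z$. Its mass and its energy equal $\capa Z$, it satisfies $U^\mu\le2^\ka$ everywhere, and $U^\mu\ge1$ holds on $Z$ almost everywhere with respect to each measure of finite energy.

\begin{lemma}\label{lem:cap}
\begin{enumerate}
\item We have $|A|^{\ka/d}\le C\capa A$. If $\ka<1$ and $g:\R^d\to\R$ is $1$-Lipschitz, then $|g(A)|^\ka\le C\capa A$. In particular, connected subsets of $A$ then have diameter at most $C(\capa A)^{1/\ka}$.
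\item If $b_Q\ge0$, then $\capa\{\sum_Qb_Q1_{3Q}>\ep\}\le C\ep^{-2}\|b\|^2$.
\item Every open set $Z$ of finite capacity lies in an open set $Z^*$, with $\capa Z^*\le C\capa Z$, which contains all cubes $3Q$ such that $|Z\cap3Q|\ge\frac12|3Q|$. If $\ka<1$, then in addition each $y\notin Z^*$ is the center of arbitrarily small spheres disjoint from $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Normalized Lebesgue measure on a compact set $K\subseteq\R^n$, $n>\ka$, has potential at most $C|K|^{-\ka/n}$. For the second assertion, lift this measure from $g(K)$ to a compact $K\subseteq A$. This does not increase the energy.

(2) If $\nu$ is a probability measure on the set in question, then
\[
 \ep\le\sum_Qb_Q\nu(3Q)\le\|b\|\Big(\sum_Q\ell_Q^{-\ka}\nu(3Q)^2\Big)^{1/2}\le C\|b\|\,\cE(\nu)^{1/2}.
\]

(3) Let $\mu$ be the equilibrium measure of $Z$ and $Z^*:=\{U^\mu>c\}$. A probability measure $\nu$ on $Z^*$ satisfies $c^2\le(\int U^\mu d\nu)^2\le\cE(\mu)\cE(\nu)$, which gives the bound on $\capa Z^*$. Suppose that $Z$ carries a probability measure $\sigma$ with $U^\sigma\le C(r+|\cdot-y|)^{-\ka}$ for some $r>0$. Then
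\[
 1\le\int U^\mu d\sigma=\int U^\sigma d\mu\le CU^\mu(y),
\]
so $y\in Z^*$ if $c$ was chosen small. For $y\in3Q$ with $Q$ as in the statement, let $\sigma$ be normalized Lebesgue measure on $Z\cap3Q$. This also shows $Z\subseteq Z^*$. If $\ka<1$ and every sphere about $y$ of radius $t\in[r,2r]$ meets $Z$, choose $z(t)\in Z$ measurably on these spheres and let $\sigma$ be the image of $dt/r$. The bound on $U^\sigma$ follows from $|z(t)-x|\ge\big|t-|x-y|\big|$.
\end{proof}

\subsection{The group $\cD^s(\R^d)$ and the geodesic distance}\label{ssec:Ds}

Let $F^s:=H^s\cap C^1_0$, with the sum of the two norms, and
\[
 \cD^s=\cD^s(\R^d):=\{\Ps\in\Id+F^s:\det d\Ps>0\}.
\]
This is an open subset of $\Id+F^s$ in which $\Diff_c(\R^d)$ is dense. Its elements are proper local diffeomorphisms, hence $C^1$-diffeomorphisms. Put $c_0:=1/(2\|\rho\|_{L^1})\le1/2$. Results like the following are known, cf.\ \cite{Prats}; a proof is in Appendix \ref{appendix}.

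\begin{lemma}\label{lem:comp}
The maps $(f,\Ps)\mapsto f\circ\Ps^{\pm1}$ are continuous from $F^s\times\cD^s$ to $F^s$. In particular, $\cD^s$ is a topological group. If $\Ps=\Id+\ps$ and $\|d\ps\|_\infty\le c_0$, then
\begin{equation}\label{eq:comp}
 \|f\circ\Ps^{\pm1}\|_s\le C\big(\|f\|_s+\|df\|_\infty\|\ps\|_s\big).
\end{equation}
\end{lemma}

For $\Ps\in\cD^s$ let $|\Ps|_s\in[0,\infty]$ be the infimum of $\int_0^1\|\partial_t\Ps_t\circ\Ps_t^{-1}\|_s\,dt$ over the piecewise $C^1$-curves in $\cD^s$ from $\Id$ to $\Ps$. Set $\dist(\Ph,\Ps):=|\Ph\Ps^{-1}|_s$. Right translations preserve length, so $|\Ph\Ps|_s\le|\Ph|_s+|\Ps|_s$ and $|\Ps^{-1}|_s=|\Ps|_s$. The curve $\Id+t\ps$ and \eqref{eq:comp} give
\begin{equation}\label{eq:segment}
 |\Id+\ps|_s\le C\|\ps\|_s\quad\text{if }\ps\in F^s,\ \|d\ps\|_\infty\le c_0.
\end{equation}
By Lemma \ref{lem:comp}, a curve with endpoints in $\Diff_c(\R^d)$ can be replaced by a polygon with vertices in $\Diff_c(\R^d)$ of almost the same length. Thus $\dist$ restricts to the geodesic distance of the $H^s$-metric on $G$. By \eqref{eq:segment}, $G$ is dense for $\dist$ in the identity component $\cD^s_0$, so both have the same completion.

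\begin{lemma}[cf.\ \cite{BM}]\label{lem:ball}
If $\Th\in G$ is supported in a ball of radius $r\le1$, then $|\Th|_s\le Cr^{\ka/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:scaling} we have $|\Th^\la|_s\le\la^{\ka/2}|\Th|_s$ for $\la\le1$, so it suffices to treat the unit ball. Fix $\Lambda\in G$ with $\Lambda(x)=x/2$ on that ball. Then $\Th=\Lambda^{-1}\Th^{1/2}\Lambda$, where $\Th^{1/2}$ is the rescaled map. Hence $|\Th|_s\le2|\Lambda|_s+2^{-\ka/2}|\Th|_s$, and $|\Th|_s$ is finite.
\end{proof}

\section{Every homeomorphism is a subcritical flow}\label{sec:all}

\begin{theorem}\label{thm:all}
Let $d\ne4$ and let $E$ be subcritical. Then $\Homeo_c(\R^d)\subseteq\cG_E$. The generating field can be chosen compactly supported, and smooth on $(I\setminus\Sigma)\times\R^d$ for a compact null set $\Sigma\subseteq I$.
\end{theorem}

We will contract the support, perform a smooth approximation of the given map, and treat the fragments of the error recursively before expanding again. The order of the fragments is what guarantees uniqueness.

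\begin{lemma}\label{lem:step}
Let $d\ne4$. There is $m=m(d)$ with the following property. Let $B$ be an open ball, $\Th\in\Homeo_c(B)$, and let $r>0$ be sufficiently small. Then
\[
 \Th=\Th_N\cdots\Th_1\,g,\qquad g\in\Diff_c(B)_0,\quad\Th_i\in\Homeo_c(B_i),
\]
where the $B_i$ are balls of radius $r$ with $\overline{2B_i}\subseteq B$. The list $1,\dots,N$ splits into at most $m$ consecutive blocks such that the sets $\overline{2B_i}$ in each block are pairwise disjoint.
\end{lemma}

\begin{proof}
Take an open ball $B'\Subset B$ containing $\supp\Th$. Let the $B_i$ be the balls of radius $r$ with centers in $(r/\sqrt d)\mathbb Z^d$ which meet $\overline{B'}$. Order them by the class of the lattice point modulo a fixed integer greater than $4\sqrt d$. By Proposition \ref{prop:smoothing}, there is $g\in\Diff_c(B')_0$ so close to $\Th$ that Proposition \ref{prop:frag} applies to $\Th g^{-1}$ and this cover of $\overline{B'}$.
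\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Since \eqref{eq:subcritical} holds for the sup-norm, we may assume $\|\cdot\|_\infty\le\|\cdot\|_E$. Fix $\zeta\in C_c^\infty(B(0,2),\R^d)$ with $\zeta(x)=-x$ for $|x|\le1$, and put
\[
 e(R):=\int_0^R\|\zeta^t\|_E\,\frac{dt}t .
\]
By \eqref{eq:subcritical}, $e(R)\to0$ as $R\to0$. Given $B=B(z,R)$ and $0<\la<1$, consider the field $\zeta^{R\exp(-\tau)}(\cdot-z)$ for $0\le\tau\le\log(1/\la)$. It is supported in $2B$, and its \emph{cost}, by which we mean its norm in $L^1$ with values in $E$, is at most $e(R)$. Its final map $H$ satisfies
\begin{equation}\label{eq:H}
 H(x)=z+\la(x-z),\quad x\in B.
\end{equation}
The cost is invariant under reparametrization of time.

We define $u$ and its flow $\Ph_t$ recursively. A \emph{task} $\al$ consists of an interval $I_\al=[a_\al,b_\al]$, an open ball $B_\al$ of radius $R_\al$, and two prescribed maps $\Ph_{a_\al},\Ph_{b_\al}\in\Homeo_c(\R^d)$ such that $\Ph_{b_\al}\Ph_{a_\al}^{-1}\in\Homeo_c(B_\al)$. Set
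\[
 K_\al:=\overline{2B_\al},\qquad L_\al:=\Ph_{a_\al}^{-1}(K_\al)=\Ph_{b_\al}^{-1}(K_\al).
\]
Generation $0$ has a single task. Its interval is $I$, $\Ph_0=\Id$, and $\Ph_1$ is the given homeomorphism.

Given a task $\al$, apply Lemma \ref{lem:step} in $B_\al$ with some $r$, and take $H$ as in \eqref{eq:H} for $B_\al$ with some $\la$. Then
\[
 \Ph_{b_\al}\Ph_{a_\al}^{-1}=H^{-1}\,(H\Th_NH^{-1})\cdots(H\Th_1H^{-1})\,(HgH^{-1})\,H.
\]
Choose disjoint closed intervals $I_{\al1}<\dots<I_{\al N}$ in the interior of $I_\al$, of total length at most $|I_\al|/2$. On the rest of $I_\al$ define $u$ as follows.
\begin{itemize}
\item Before $I_{\al1}$, run the field producing $H$. Then produce $HgH^{-1}$ by a field in $C_c^\infty(I\times B_\al,\R^d)$ which generates $g$, rescaled by the factor $\la$ about the center of $B_\al$.
\item Between the intervals $I_{\al i}$, let $u=0$.
\item After $I_{\al N}$, run the field producing $H$ backwards.
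\end{itemize}
We parametrize these fields so that they are smooth and vanish near the ends of their time intervals. On these intervals let $\Ph_t$ evolve with $u$, and prescribe $\Ph_{b_{\al i}}:=H\Th_iH^{-1}\Ph_{a_{\al i}}$. This is consistent with the given value of $\Ph_{b_\al}$. It defines tasks $\al1,\dots,\al N$ of the next generation, with the round balls $B_{\al i}:=H(B_i)$ of radius $\la r$. We have $K_{\al i}\subseteq K_\al$ and
\[
 L_{\al i}=\Ph_{b_\al}^{-1}\Th_N\cdots\Th_{i+1}(\overline{2B_i}).
\]
The factors of one block together move each point by at most $2r$. So $L_{\al i}$ is the image under $\Ph_{b_\al}^{-1}$ of a set of diameter at most $4(m+1)r$. We first choose $r$, using uniform continuity, so that
\begin{equation}\label{eq:L}
 \diam L_\al\le(2m)^{-n}\quad\text{for all tasks $\al$ of generation }n\ge1.
\end{equation}
Afterwards we choose $\la$. By \eqref{eq:subcritical}, there are arbitrarily small $\la$ for which the cost of $HgH^{-1}$ is arbitrarily small. Each generation is finite. Hence we can arrange, for $n\ge1$, that the maps $HgH^{-1}$ of generation $n-1$ have total cost at most $2^{-n}$, and that the sum of $R_\al+e(R_\al)$ over generation $n$ is at most $2^{-n}$.

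Let $\Sigma$ be the set of times which lie in an interval $I_\al$ of every generation. It is compact and null, and we put $u=0$ on it. Then $u$ is smooth for $t\notin\Sigma$, and $u\in L^1(I,E)$.

\begin{claim}
The family $\Ph_t$, $t\notin\Sigma$, extends to a continuous family of homeomorphisms on $I$, with continuous inverse family.
\end{claim}

For $t\in I_\al\setminus\Sigma$, the field $u(t)$ and the map $\Ph_t\Ph_{a_\al}^{-1}$ are supported in $K_\al$. So on this set $\Ph_t$ varies by at most $\diam K_\al$ in the sup-norm, and $\Ph_t^{-1}$ varies by at most $\diam L_\al$. Each point of $\Sigma$ is interior to an interval $I_\al$ of every generation. Therefore both families extend continuously, and the extensions are inverse to each other. The statement on supports persists for all $t\in I_\al$.

\begin{claim}
If $\ga$ is an integral curve of $u$, then $x(t):=\Ph_t^{-1}(\ga(t))$ is constant.
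\end{claim}

The curve $x$ is continuous. It is locally constant on $I\setminus\Sigma$, where $u$ is smooth. Call $\al$ \emph{active} if $\ga(I_\al)\subseteq K_\al$; in that case $x(I_\al)\subseteq L_\al$. If $\al$ is not active, then $\ga$ visits a point near which $u$ vanishes throughout $I_\al$. So $\ga$ and $x$ are constant on $I_\al$, and no descendant of $\al$ is active.

In each block of the tasks $\al1,\dots,\al N$ at most one is active. Indeed, if $\al i$ is the first active one, then $\ga(b_{\al i})$ lies in $K_{\al i}$ and thus outside the other sets $K_{\al j}$ of the block. Hence $\ga$ rests until the block is finished. It follows that generation $n$ contains at most $m^n$ active tasks. By \eqref{eq:L}, $\diam x(I)\le m^n(2m)^{-n}$ for all $n\ge1$, which proves the claim.

An integral curve passes through every point, and by the claim it has the form $t\mapsto\Ph_t(x)$. Thus $u$ is uniquely integrable with flow $\Ph_t$.
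\end{proof}

\begin{corollary}
The equivalences \eqref{eq:intro1} and \eqref{eq:intro2} hold for $d\ne4$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:all} and Example \ref{ex:subcritical}. Conversely, each $\Ph\in\cG_{C^{0,\om}_0}$ satisfies
\[
 \int_{|x-y|}^{|\Ph(x)-\Ph(y)|}\frac{dt}{\om(t)}\le n,\quad x\ne y,
\]
for some integer $n$. If $\int_0^1dt/\om(t)=\infty$, then $\Ph$ therefore has one of countably many moduli of continuity, and a suitable radial homeomorphism has none of them. For $s\ge d/2+1$, the space $H^s$ embeds in $C^{0,\om}_0$ with $\om(t)=t\log(1/t)$ near $0$.
\end{proof}

\section{Short flows are regular outside small sets}\label{sec:partial}

Given numbers $b_Q\ge0$ and $\ep>0$, we call a dyadic cube $Q$ \emph{good} if $\sum_{P\supseteq Q}b_P\le\ep$. Ancestors of good cubes are good.

\begin{lemma}\label{lem:trunc}
Let $\|b\|<\infty$ and let $f_j$, $j\ge0$, be smooth maps such that $\<f_j\>_j\le Mb_Q$ on $3Q$ for all good $Q\in\cQ_j$. Then there are an open set $Z$ and $\ps\in F^s$ with $\ps=\sum_jf_j$ outside $Z$ and
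\[
 \capa Z\le C\ep^{-2}\|b\|^2,\qquad\|\ps\|_s\le CM\|b\|,\qquad\|\ps\|_{C^1}\le CM\ep.
\]
The set $Z$ depends only on $b$ and $\ep$.
\end{lemma}

\begin{proof}
Choose $1\le\la_j\uparrow\infty$ such that $b'_Q:=\la_jb_Q$, $Q\in\cQ_j$, satisfies $\|b'\|\le2\|b\|$. Let $\chi_j$ be a cutoff for the cubes in $\cQ_j$ which are good with respect to $b'$. Put
\[
 \ps:=\sum_j\chi_jf_j,\qquad Z:=\Big\{\sum_Qb'_Q1_{3Q}>\ep\Big\}.
\]
All $\chi_j$ equal $1$ outside $Z$, and Lemma \ref{lem:cap}(2) bounds $\capa Z$.

If $x\in\supp\chi_J$, then $x\in3Q$ for some $Q\in\cQ_J$ which is good for $b'$. Then $x\in3P$ for all ancestors $P$ of $Q$, so $\sum_{j\le J}\la_j\<f_j\>_j(x)\le M\ep$. Consequently
\begin{equation}\label{eq:uniform}
 \sum_j\la_j\<\chi_jf_j\>_j\le CM\ep\quad\text{on }\R^d.
\end{equation}
Hence the series for $\ps$ converges in the $C^1$-norm, and $\|\ps\|_{C^1}\le CM\ep$. Its terms lie in $C^1_0$, because $b$ is square summable on each $\cQ_j$. The bound on $\|\ps\|_s$ follows from \eqref{eq:synth}.
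\end{proof}

\begin{theorem}\label{thm:partial}
Let $1<s<d/2+1$ and $0<\ep\le1$. Let $u\in C_c^\infty(I\times\R^d,\R^d)$ have flow $\Ph_t$, and put $T:=\int_0^1\|u(t)\|_s\,dt$. There are an open set $Z$ and maps $\ps_t\in F^s$ such that, for all $t\in I$, we have $\Ph_t=\Id+\ps_t$ outside $Z$ and
\[
 \capa Z\le C\ep^{-2}T^2,\qquad\|\ps_t\|_s\le CT,\qquad\|\ps_t\|_{C^1}\le C\ep.
\]
Moreover, $\ps_0=0$ and $t\mapsto\ps_t$ is continuous in the $C^1$-norm.
\end{theorem}

\begin{proof}
Let $X_j$ be the flow of $S_ju$, so that $X_{-1}(t)=\Id$ and
\[
 \Ph_t-\Id=\sum_{j\ge0}\big(X_j(t)-X_{j-1}(t)\big).
\]
For $Q\in\cQ_j$ set
\begin{gather*}
 W_Q(t):=B\big(X_{j-1}(t,x_Q),16\sqrt d\,2^{-j}\big),\\
 \be_Q(t):=\sup_{W_Q(t)}\<\De_ju(t)\>_j^+,\qquad b_Q:=\int_0^1\be_Q(t)\,dt.
\end{gather*}
For fixed $j$ and $0\le\la\le1$, let $Y_\la$ be the flow of $w_\la:=S_{j-1}u+\la\De_ju$. It interpolates between $X_{j-1}$ and $X_j$.

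\begin{claim}\label{cl:tube}
If $Q\in\cQ_j$ is good, then $Y_\la(t,3Q)\subseteq\frac12W_Q(t)$ for all $t$ and $\la$. On $3Q$ we have $|dY_\la|\le e$, $\det dY_\la\ge e^{-d}$, and $\<X_j(t)-X_{j-1}(t)\>_j\le Cb_Q$.
\end{claim}

We use induction on $j$. If $j\ge1$, then the claim for the parent $P$ of $Q$ places the center of $W_Q(t)$ in $\frac12W_P(t)$, so $W_Q(t)\subseteq W_P(t)$. The same inclusion follows for all ancestors. Let $v:=\sum_{P\supseteq Q}\be_P$. Then $\int_0^1v\le1$ and
\begin{equation}\label{eq:w}
 |d^mw_\la(t)|\le2^{j(m-1)}v(t)\quad\text{on }W_Q(t),\quad1\le m\le k+1.
\end{equation}
Let $x\in3Q$, $y(t):=Y_\la(t,x)$ and $z(t):=X_{j-1}(t,x_Q)$. As long as $y(t)\in W_Q(t)$, we have $|y'-z'|\le v|y-z|+2^{-j}\be_Q$. Gronwall's inequality gives
\[
 |y-z|\le e\big(\tfrac32\sqrt d+1\big)2^{-j}<8\sqrt d\,2^{-j}.
\]
This proves the inclusion, and so \eqref{eq:w} holds along all these trajectories.

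The variational equations now give the bounds on $dY_\la$ and, successively, $|d^mY_\la|\le C2^{j(m-1)}$ on $3Q$ for $2\le m\le k$. The derivative $\xi:=\partial_\la Y_\la$ satisfies
\[
 \partial_t\xi=(dw_\la\circ Y_\la)\,\xi+\De_ju\circ Y_\la,\qquad\xi(0)=0.
\]
Hence $\<\xi(t)\>_j\le C\int_0^t(v\<\xi\>_j+\be_Q)$ on $3Q$, and so $\<\xi(t)\>_j\le Cb_Q$. Integration over $\la$ finishes the proof of the claim. Only the inclusion was used in the induction, so the constants do not depend on $j$.

Let $\cQ_j'$ consist of the cubes in $\cQ_j$ with a good parent, and let $\cQ_0':=\cQ_0$.

\begin{claim}
We have $\sum_j\sum_{Q\in\cQ'_j}b_Q^2\ell_Q^\ka\le CT^2$.
\end{claim}

Fix $j$ and $t$. The sets $X_{j-1}(t,Q)$, $Q\in\cQ'_j$, are disjoint up to null sets. By Claim \ref{cl:tube} for the parents, each has measure at least $e^{-d}2^{-jd}$ and lies in $W_Q(t)$. So a cube in $\cQ_j$ meets at most $C$ of these balls. By \eqref{eq:anal},
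\[
 \sum_j\sum_{Q\in\cQ'_j}\be_Q(t)^2\ell_Q^\ka\le C\|a(u(t))\|^2\le C\|u(t)\|_s^2,
\]
and Minkowski's inequality gives the claim.

Now replace $b_Q$ by $0$ for $Q\notin\bigcup_j\cQ'_j$. This does not change the set of good cubes. Apply Lemma \ref{lem:trunc} to $f_j=X_j(t)-X_{j-1}(t)$. The set $Z$ and the cutoffs are independent of $t$, and by \eqref{eq:uniform} the series converges in $C^1$ uniformly in $t$.
\end{proof}

\section{The geodesic distance and the completion}\label{sec:completion}

Throughout this section $(d+1)/2<s<d/2+1$, that is, $0<\ka<1$.

\subsection{Contracting a set of small capacity}

The restriction on $\ka$ enters the next proof through the strict convexity of $|x|^{2-\ka}$.

\begin{proposition}\label{prop:shrink}
There are $\de_0>0$ and $\theta<1$ with the following property. If $K$ is compact and $\capa K<\de\le\de_0$, then some $H\in G$ satisfies
\[
 |H|_s\le C\de^{1/2},\qquad\capa H(K)<\theta\de.
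\]
Consequently, $\capa H(K)$ can be made arbitrarily small with $|H|_s\le C\de^{1/2}$.
\end{proposition}

\begin{proof}
Take the equilibrium measure of a bounded open neighborhood of $K$ with capacity $<\de$, and convolve it with a nonnegative mollifier of small support. The resulting measure $\mu$ has a density in $C_c^\infty$, and
\[
 \mu(\R^d)\le\de,\qquad U^\mu\le2,\qquad\cE(\mu)\le2\de,\qquad U^\mu\ge1\text{ on }K.
\]
Fix $\eta\in C_c^\infty(\R^d)$ equal to $1$ near $0$, and put
\[
 W(x):=\eta(x)\,\frac{x}{|x|^\ka},\qquad w:=W*\mu\in C_c^\infty(\R^d,\R^d).
\]
We have $|\hat W(\xi)|\le C(1+|\xi|)^{\ka-d-1}$ and $2s+2(\ka-d-1)=\ka-d$. Hence $\|w\|_s^2\le C\cE(\mu)\le C\de$. Since $(1-\eta(x))x|x|^{-\ka}$ has bounded derivative, $|dw-A|\le C\de$, where
\[
 A(x):=\int|x-y|^{-\ka}\Big(\mathbf 1-\ka\,\frac{(x-y)\otimes(x-y)}{|x-y|^2}\Big)\,d\mu(y).
\]
The matrix $A(x)$ is symmetric, with eigenvalues between $(1-\ka)U^\mu(x)$ and $U^\mu(x)$. Let $H:=\Id-\frac{c_0}3w$. If $\de_0$ is small, then $H\in G$, and $|H|_s\le C\de^{1/2}$ by \eqref{eq:segment}. Moreover, $|dH|\le1-cU^\mu+C\de$ in the operator norm.

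Define
\[
 V(x,r):=\int(r+|x-z|)^{-\ka}\,d\mu(z),\qquad h(x,y):=|x-y|^{-\ka}\,V(x,|x-y|).
\]
On the segment from $x$ to $y$ we have $U^\mu\ge V(x,|x-y|)$. Therefore
\[
 |H(x)-H(y)|\le\big(1-cV(x,|x-y|)+C\de\big)|x-y|.
\]
Let $\nu$ be a probability measure on $K$. From $(1+t)^{-\ka}\ge1-\ka t$ we obtain
\begin{equation}\label{eq:gain}
 \cE(H_*\nu)\ge(1-C\de)\,\cE(\nu)+c\iint h\,d\nu\,d\nu.
\end{equation}

\begin{claim}
We have $\iint h\,d\nu\,d\nu\ge c/\de$.
\end{claim}

Consider the form
\[
 (\sigma,\sigma'):=\int_0^\infty\!\!\int_{\R^d}\sigma(B(z,r))\,\sigma'(B(z,r))\,V(z,r)\,dz\,\frac{dr}{r^{d+\ka+1}}
\]
on positive measures. It satisfies the Cauchy--Schwarz inequality. The function $V$ decreases in $r$, and it changes by a bounded factor if $r$ is doubled or the point is moved by $r$. So the kernel of the form is comparable to
\[
 \int_{|x-y|/2}^\infty|B(x,r)\cap B(y,r)|\,V(x,r)\,\frac{dr}{r^{d+\ka+1}}\asymp h(x,y).
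\]
Since $V\le2$, this gives $(\mu,\mu)\le C\cE(\mu)\le C\de$. For $x\in K$,
\[
 1\le U^\mu(x)^2\le2\iint_{|x-y|\le|x-z|}\frac{d\mu(y)\,d\mu(z)}{|x-y|^\ka|x-z|^\ka}\le4\int h(x,y)\,d\mu(y).
\]
Thus $(\nu,\mu)\ge c$, and $(\nu,\nu)\ge(\nu,\mu)^2/(\mu,\mu)\ge c/\de$, as claimed.

As $\cE(\nu)>1/\de$, the claim and \eqref{eq:gain} yield $\cE(H_*\nu)\ge(1+c-C\de)/\de$. Every probability measure on $H(K)$ is of the form $H_*\nu$, so the first assertion holds for small $\de_0$. The second follows by iteration, because $\sum_n(\theta^n\de)^{1/2}\le C\de^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:support}
There is $\de_1>0$ with the following property. Let $\Th\in\cD^s$ be the identity outside an open set $Z$ with $\capa Z<\de\le\de_1$. Then there are $\Xi\in\Diff_c(\R^d)$, with support of arbitrarily small capacity, such that
\[
 |\Xi\,\Th|_s\le C\de^{1/2}.
\]
If $\Diff_c(\R^d)$ is connected, one can take $\Xi=\Id$.
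\end{proposition}

\begin{proof}
We first approximate $\Th=\Id+f$ by a smooth map. Call $Q\in\cQ_j$ \emph{heavy} if $|Z\cap3Q|\ge\frac12|3Q|$. For each $j$ there are finitely many heavy cubes, by Lemma \ref{lem:cap}(1). Let $\chi_j$ be a cutoff for them.

If $Q$ is not heavy, then $f$ vanishes on half of $3Q$. So every polynomial $q$ of degree $<k$ satisfies
\[
 \|q\|_{L^2(3Q)}\le C\|q\|_{L^2(3Q\setminus Z)}\le C\|f-q\|_{L^2(3Q)}.
\]
It follows that $\|f\|_{L^2(3Q)}\le C\ell_Q^{1+d/2}a_Q(f)$ for these cubes. Hence
\[
 \<(1-\chi_j)S_jf\>_j\le Ca_Q(f)\quad\text{on each }Q\in\cQ_j.
\]
By \eqref{eq:synth} and \eqref{eq:anal}, $(1-\chi_j)S_jf\to0$ in $H^s$. The same holds in $C^1$, since uniform continuity of $df$ implies $\sup_{Q\in\cQ_j}a_Q(f)\to0$. Therefore $\chi_jS_jf\to f$ in $F^s$. Fix $j$ so large that $\Th':=\Id+\chi_jS_jf$ lies in $\Diff_c(\R^d)$ and $|\Th'^{-1}\Th|_s\le\de^{1/2}$. It suffices to estimate $|\Xi\Th'|_s$.

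The support of $\Th'$ lies in the union $K$ of the doubles of the heavy cubes. Let $n$ be their number. By Lemma \ref{lem:cap}(3), $\capa K\le C\de$. Proposition \ref{prop:shrink} provides $H\in G$ with $|H|_s\le C\de^{1/2}$ and $\capa H(K)$ as small as we like. Now $H(K)$ is a union of $n$ connected sets, whose diameters are then as small as we like, by Lemma \ref{lem:cap}(1). Cover these sets by balls and merge overlapping balls. We find that $H(K)$ lies in at most $n$ disjoint open balls $B_i$, of radii at most $r\le1$, where we can achieve $nr^{\ka/2}\le\de^{1/2}$. Thus
\[
 H\Th'H^{-1}=\prod_i\Th_i,\qquad\Th_i\in\Diff_c(B_i).
\]
If $\Diff_c(\R^d)=G$, Lemma \ref{lem:ball} gives $|\Th'|_s\le2|H|_s+Cnr^{\ka/2}\le C\de^{1/2}$. In general, let $\Th_i'$ be $\Th_i$ rescaled by a small factor $\la$ about the center of $B_i$. Then $\Th_i'^{-1}\Th_i\in G$ is supported in $B_i$. So the same estimate holds for $\Xi\Th'$, where $\Xi:=H^{-1}(\prod_i\Th_i')^{-1}H$. The capacity of $\supp\Xi$ tends to $0$ with $\la$.
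\end{proof}

\subsection{A formula for the distance}

Elements of $H^s$ are continuous in our range. For $\Ph\in G$ put
\[
 N_s(\Ph):=\inf_{\ps\in H^s}\Big(\|\ps\|_s+\capa\{\Ph\ne\Id+\ps\}^{1/2}\Big).
\]

\begin{theorem}\label{thm:distance}
Let $(d+1)/2<s<d/2+1$ and $\Ph\in G$. Then $N_s(\Ph)\le C|\Ph|_s$. If $\Diff_c(\R^d)$ is connected, then also $\min\{1,|\Ph|_s\}\le CN_s(\Ph)$.
\end{theorem}

\begin{proof}
The first inequality follows from Theorem \ref{thm:partial}. For the second, let $N_s(\Ph)<\de$ with $\de$ small, and let $f\in H^s$ be a competitor with value $<\de$. Apply Lemma \ref{lem:trunc} to $f_j=\De_jf$ and $b_Q=\sup_{3Q}\<f_j\>_j$, with a small fixed $\ep$. Since $\|b\|\le C\de$ by \eqref{eq:anal}, we obtain $\Ps=\Id+\ps\in\cD^s$ with
\[
 \|d\ps\|_\infty\le c_0,\qquad\|\ps\|_s\le C\de,\qquad\capa\{\Ph\ne\Ps\}\le C\de^2.
\]
Now $|\Ps|_s\le C\de$ by \eqref{eq:segment}, and $|\Ps^{-1}\Ph|_s\le C\de$ by Proposition \ref{prop:support}.
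\end{proof}

\begin{remark}\label{rem:sharp}
The second inequality fails if $d\ge2$ and $d/2<s\le(d+1)/2$. Then $\ka\ge1$, so segments have capacity zero. An element of $G$ supported in a thin neighborhood of a segment therefore has small $N_s$. It can still move a point by distance $1$, and $\|\Ph-\Id\|_\infty\le C|\Ph|_s$ because $H^s\subseteq C_0$.
\end{remark}

\subsection{The completion}

\begin{definition}
Let $\Ph:\R^d\to\R^d$ be continuous. We call $\Ps\in\cD^s$ an \emph{$\ep$-model} of $\Ph$ if there is an open set $Z$ with $\capa Z<\ep$ such that
\[
 \Ph^{-1}(\{y\})=\{\Ps^{-1}(y)\}\quad\text{for all }y\notin Z.
\]
Let $\cM^s(\R^d)$ be the set of continuous maps which have an $\ep$-model for every $\ep>0$.
\end{definition}

If $\Ps$ is an $\ep$-model of $\Ph$, then
\begin{equation}\label{eq:model}
 \|\Ph-\Ps\|_\infty\le C\ep^{1/\ka}.
\end{equation}
Indeed, $\Th:=\Ph\circ\Ps^{-1}$ fixes the complement of $Z$ and maps $Z$ into $Z$. If $A$ is a component of $Z$, then $A$ and $\Th(A)$ have diameter at most $C\ep^{1/\ka}$, by Lemma \ref{lem:cap}(1), and both closures contain $\partial A$.

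Let $\widehat G$ be the completion of $(G,\dist)$. Since $\|\Ph-\Ps\|_\infty\le C\dist(\Ph,\Ps)$, uniform limits define a continuous map $\pi:\widehat G\to\Id+C_0(\R^d,\R^d)$.

\begin{theorem}\label{thm:completion}
Let $d\ge1$ and $(d+1)/2<s<d/2+1$. Then $\pi(\widehat G)=\cM^s(\R^d)$. The map $\pi$ is injective if and only if $\Diff_c(\R^d)$ is connected.
\end{theorem}

\begin{proof}
The inclusion $\pi(\widehat G)\subseteq\cM^s(\R^d)$ is contained in the following claim.

\begin{claim}\label{cl:models}
Each $\mathbf x\in\widehat G$ is the limit of a sequence $\Ps_n\in\cD_0^s$, where $\Ps_n$ is an $\ep_n$-model of $\Ph:=\pi(\mathbf x)$ and $\ep_n\to0$.
\end{claim}

Choose $\Ph_n\in G$ converging to $\mathbf x$ with $|\Ph_n\Ph_{n+1}^{-1}|_s<4^{-n}$. Theorem \ref{thm:partial} with $\ep=2^{-n}$ gives
\[
 \Ph_n\Ph_{n+1}^{-1}=\Id+\ps_n\text{ outside }Z_n,\qquad\|\ps_n\|_{F^s}\le C2^{-n},\qquad\capa Z_n\le C4^{-n}.
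\]
Let $P_{n,m}=\Id+p_{n,m}:=(\Id+\ps_n)\cdots(\Id+\ps_m)$. For large $n$, we have $\|dp_{n,m}\|_\infty\le C2^{-n}\le c_0$. As $p_{n,m}=p_{n+1,m}+\ps_n\circ P_{n+1,m}$, estimate \eqref{eq:comp} yields
\[
 \|p_{n,m}\|_s\le(1+C2^{-n})\|p_{n+1,m}\|_s+C2^{-n},
\]
and hence $\|p_{n,m}\|_s\le C2^{-n}$. The maps $P_{n,m}$ converge uniformly as $m\to\infty$. So do their derivatives, which are the ordered products of the matrices $\mathbf 1+d\ps_i\circ P_{i+1,m}$. The limits $P_n$ therefore lie in $\cD^s$ and satisfy $P_n=(\Id+\ps_n)P_{n+1}$. By \eqref{eq:segment}, $|P_n|_s\le C2^{-n}$. Thus $\Ps_n:=P_n^{-1}\Ph_n$ converges to $\mathbf x$.

Let $Z:=\bigcup_{i\ge n}P_{i+1}^{-1}(Z_i)$, so that $\capa Z\le C4^{-n}$. For $y\notin Z$ and $i\ge n$ we have $P_i(y)=\Ph_i\Ph_{i+1}^{-1}P_{i+1}(y)$. Hence $x:=\Ph_i^{-1}P_i(y)$ does not depend on $i\ge n$, and it equals $\Ps_n^{-1}(y)$. Moreover, $\Ph(x)=\lim\Ph_i(x)=\lim P_i(y)=y$. So $\Th:=\Ph\circ\Ps_n^{-1}$ is the identity outside $Z$.

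The map $\Th$ is a uniform limit of homeomorphisms $\Th_i$. Its fibers are therefore connected: after passing to a subsequence, $\Th^{-1}(\{y\})$ is a decreasing intersection of sets $\Th_i^{-1}(\overline B(y,r_i))$. Let $y\notin Z^*$, with $Z^*$ from Lemma \ref{lem:cap}(3). Then $\Th$ fixes $y$ and fixes pointwise arbitrarily small spheres about $y$. The fiber over $y$ misses these spheres, so it is $\{y\}$. Thus $\Ps_n$ is a $C4^{-n}$-model of $\Ph$.

\begin{claim}
Every $\Ph\in\cM^s(\R^d)$ lies in $\pi(\widehat G)$.
\end{claim}

Take $4^{-n}$-models $\Ps_n$ of $\Ph$ for $n\ge n_0$, where $n_0$ is large. If the support of $\Xi\in\Diff_c(\R^d)$ has small enough capacity, then $\Xi\Ps_n$ is again a $4^{-n}$-model. Choose $g\in\Diff_c(\R^d)$ in the component of $\Ps_{n_0}$ in $\cD^s$, and use $\Xi=(g^\la)^{-1}$ with $\la$ small. In this way we achieve $\Ps_{n_0}\in\cD^s_0$.

The map $\Ps_{n+1}\Ps_n^{-1}$ is the identity outside the union of the two exceptional sets. By Proposition \ref{prop:support}, we can successively replace $\Ps_{n+1}$ by some $\Xi\Ps_{n+1}$ so that $\dist(\Ps_{n+1},\Ps_n)\le C2^{-n}$. We obtain a Cauchy sequence in $\cD_0^s$. It converges uniformly to $\Ph$, by \eqref{eq:model}, and the claim is proved.

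Suppose that $\Diff_c(\R^d)$ is connected and $\pi(\mathbf x)=\pi(\mathbf x')$. Take $\Ps_n\to\mathbf x$ and $\Ps_n'\to\mathbf x'$ as in Claim \ref{cl:models}. Then $\Ps_n'\Ps_n^{-1}$ is the identity outside open sets whose capacity tends to $0$. Proposition \ref{prop:support} gives $\dist(\Ps_n',\Ps_n)\to0$, that is, $\mathbf x=\mathbf x'$.

Finally, suppose that there is $g\in\Diff_c(\R^d)\setminus G$. We may assume that $g$ is supported in $B(0,1)$. Let $g_n:=g^\la$ with $\la=2^{-n}$, and let $g_n'$ be the conjugate of $g_n$ by a fixed translation of length $10$. Then $\Gamma_n:=g_n(g_n')^{-1}$ lies in $G$. By Lemma \ref{lem:ball}, $\dist(\Gamma_{n+1},\Gamma_n)\le C2^{-n\ka/2}$. So $\Gamma_n$ converges to some $\mathbf x\in\widehat G$, and $\pi(\mathbf x)=\Id$.

Assume that $\mathbf x=\Id$. For large $n$ there is then a very short smooth flow $\Ph_t$ from $\Id$ to $\Gamma_n$. Apply Theorem \ref{thm:partial}, with a fixed $\ep$ which ensures $\|d\ps_t\|_\infty\le1/2$. By Lemma \ref{lem:cap}(1), the exceptional set misses $\partial B$ for some $B=B(0,r)$ with $1<r<2$. In particular, $\ps_1=0$ on $\partial B$. Follow the path $(\Id+\ps_t)^{-1}\Ph_t$ by the path $(\Id+(1-t)\ps_1)^{-1}\Gamma_n$. Restricted to $\overline B$, this joins $\Id$ to $g_n$ in the group of $C^1$-diffeomorphisms of $\overline B$ which fix $\partial B$ pointwise. By smoothing and uniqueness of collars, this group has the same components as $\Diff_c(B)$. Hence $g\in G$, a contradiction. So $\pi$ is not injective.
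\end{proof}

\begin{corollary}
Let $\Diff_c(\R^d)$ be connected. With the extended geodesic distance, $\cM^s(\R^d)$ is a complete topological monoid under composition. The homeomorphisms $\Ph$ with $\Ph,\Ph^{-1}\in\cM^s(\R^d)$ form a Polish group in which $\Diff_c(\R^d)$ is dense.
\end{corollary}

\begin{proof}
For $g\in G$ the operator $u\mapsto(dg\cdot u)\circ g^{-1}$ is bounded on $H^s$. So conjugation by $g$ is continuous for $\dist$, and $(G,\dist)$ is a separable topological group. The completion of such a group in a right-invariant metric is a topological monoid. Its invertible elements form the two-sided completion, which is a Polish group; cf.\ \cite{RD}. The bijection $\pi$ carries the product to composition.
\end{proof}

\begin{example}
Letting $\la\to0$ in \eqref{eq:H} gives a curve of finite length, so $\cM^s(\R^d)$ contains maps which collapse a ball to a point. Next, let $B_i$ be disjoint balls in a bounded set, with radii $r_i\le1$ satisfying $\sum_ir_i^{\ka/2}<\infty$. For arbitrary $\Th_i\in\Diff_c(B_i)_0$, the product $\prod_i\Th_i$ and its inverse lie in $\cM^s(\R^d)$, by Lemma \ref{lem:ball}. So the invertible elements share no modulus of continuity.
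\end{example}

Table \ref{table} compares the three ranges of $s$.

{\small
\begin{table}[H]
\centering
\begin{tabular}{@{}lcc@{}}
 & Trouv\'e group of $H^s$ & completion of $\Diff_c(\R^d)_0$\\ \midrule
$s>d/2+1$ \cite{BV} & $\cD^s_0$ & $\cD^s_0$\\ \midrule
$(d+1)/2<s<d/2+1$ & contains $\Homeo_c(\R^d)$ & $\cM^s(\R^d)$\\ \midrule
$1<s\le(d+1)/2$ & contains $\Homeo_c(\R^d)$ & ?\\
\end{tabular}
\caption{\label{table}The inclusions require $d\ne4$. The entry $\cM^s(\R^d)$ requires that $\Diff_c(\R^d)$ be connected.}
\end{table}
}

\appendix

\section{Proofs for Section \ref{sec:prep}}\label{appendix}

\begin{proof}[Proof of Proposition \ref{prop:frag}]
We use \cite[Theorem 5.1]{EK} in the following form. Let $A$ be a compact subset of an open set $O\subseteq S^d$. Every embedding $O\to S^d$ sufficiently close to the inclusion agrees on $A$ with a homeomorphism of $S^d$, and this homeomorphism tends to $\Id$ as the embedding tends to the inclusion.

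Let $N\ge2$. The sets $S^d\setminus U_N$ and $S^d\setminus\bigcup_{i<N}U_i$ have compact neighborhoods $A_0$ and $A_1$, contained in open sets $O_0$ and $O_1$ with $\overline{O_0}\cap\overline{O_1}\cap K=\emptyset$. If $\Th$ is close to $\Id$, then the map which equals $\Id$ on $O_0$ and $\Th$ on $O_1$ is a well-defined embedding. Let $\Th_N$ be a homeomorphism close to $\Id$ which agrees with it on $A_0\cup A_1$. Then $\Th_N\in\Homeo_c(U_N)$. The map $\Th_N^{-1}\Th$ is close to $\Id$ and supported in a fixed compact subset of $\bigcup_{i<N}U_i$. Now use induction on $N$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:synth} and \eqref{eq:anal}]
Let $m_j(\xi):=2^{2js}(1+2^{-j}|\xi|)^{2k}$. Since $0<s<k$, we have $\sum_j1/m_j(\xi)\le C(1+|\xi|)^{-2s}$. The Cauchy--Schwarz inequality gives $\|\sum_jf_j\|_s^2\le C\sum_j\int m_j|\hat f_j|^2$. This implies \eqref{eq:synth}, because $2s-2=d-\ka$.

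For $j\ge1$, split $f$ at frequency $2^j$ and apply Poincar\'e's inequality of order $k$ to the low frequency part. We get
\[
 \sum_{Q\in\cQ_j}a_Q(f)^2\ell_Q^\ka\le C2^{2js}\int\min\{1,2^{-j}|\xi|\}^{2k}|\hat f|^2\,d\xi.
\]
For $j=0$ the left-hand side is at most $C\|f\|_{L^2}^2$. Summation gives $\|a(f)\|\le C\|f\|_s$. The pointwise bound holds because the kernel of $\De_j$ is supported in $B(0,2^{-j})$ and, for $j\ge1$, annihilates the polynomials of degree $<k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
First let $\|d\ps\|_\infty\le c_0$. For $j\ge0$ and $0\le\la\le1$ put
\[
 f_\la:=S_{j-1}f+\la\De_jf,\qquad\Ps_\la:=\Id+S_{j-1}\ps+\la\De_j\ps.
\]
Then $|d\Ps_\la-\mathbf 1|\le1/2$. For $1\le m\le k+1$ we have $|d^m(\Ps_\la^{\pm1})|\le C2^{j(m-1)}$ and $|d^mf_\la|\le C2^{j(m-1)}\|df\|_\infty$. Now $f\circ\Ps^{\pm1}$ is the telescoping sum of the maps $g_j:=\int_0^1\partial_\la(f_\la\circ\Ps_\la^{\pm1})\,d\la$, and
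\begin{align*}
 \partial_\la(f_\la\circ\Ps_\la)&=\De_jf\circ\Ps_\la+(df_\la\circ\Ps_\la)\,\De_j\ps,\\
 \partial_\la(f_\la\circ\Ps_\la^{-1})&=\big(\De_jf-df_\la\,(d\Ps_\la)^{-1}\De_j\ps\big)\circ\Ps_\la^{-1}.
\end{align*}
The chain rule and a change of variables give
\begin{equation}\label{eq:gj}
 \|\<g_j\>_j\|_{L^2}\le C\big(\|\<\De_jf\>_j\|_{L^2}+\|df\|_\infty\|\<\De_j\ps\>_j\|_{L^2}\big).
\end{equation}
Together with \eqref{eq:synth} and \eqref{eq:anal} this proves \eqref{eq:comp}.

Now let $(f,\Ps)$ run through a convergent sequence in $F^s\times\cD^s$. The maps $d\ps$ are equicontinuous. So for all sufficiently large $j$ the maps $\Ps_\la$ are uniformly bi-Lipschitz, and \eqref{eq:gj} holds with a uniform constant. Hence $\sum_{j>J}g_j\to0$ in $H^s$ as $J\to\infty$, uniformly along the sequence. For fixed large $J$, the remaining term $S_Jf\circ(\Id+S_J\ps)^{\pm1}$ is bounded in $H^k$ and converges in $L^2$, so it converges in $H^s$. Convergence of $f\circ\Ps^{\pm1}$ in $C^1_0$ follows from the chain rule. The group operations are continuous because $(\Id+f)\Ps=\Ps+f\circ\Ps$ and $\Ps^{-1}=\Id-\ps\circ\Ps^{-1}$.
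\end{proof}

\end{document}
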